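\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{A short proof of the classification of stochastic flows\\ related to Walsh Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hajri's classification of the flows of kernels solving Tanaka's equation on a star graph. The equation is shown to be equivalent to one identity for the conditional mean of the flow given the noise, and a renewal equation then identifies the law of the flow. We use only standard stochastic calculus and the Harrison--Shepp theorem on skew Brownian motion.
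\end{abstract}

\noindent\textbf{Key words}: Flows of kernels, Tanaka's equation, star graph, skew Brownian motion.\\
\textbf{AMS Subject Classification}: Primary 60H25; Secondary 60J60.

\section{Introduction and main results.}

Le Jan and Raimond \cite{LJR04} introduced flows of kernels to describe stochastic equations for which the noise does not determine the motion. For Tanaka's equation $dX=\mathrm{sgn}(X)\,dW$, they showed in \cite{LJR06} that the solutions correspond to the probability measures on $[0,1]$ with mean $\frac12$. Each excursion divides the mass between the two half lines, and the measure is the law of the proportion. The equation of skew Brownian motion, in contrast, has a unique strong solution \cite{HS}. Hajri \cite{H11} placed both equations in one family, whose one-point motions are Walsh Brownian motions, and classified the solutions. We give a new proof of his two theorems, which we first recall.

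\begin{defin}[Graph $G$]
Let $G$ be the union of $N\ge1$ half lines $D_i=\{r\vec e_i: r\ge0\}$ glued at $0$, with the path distance, and let $|x|$ be the distance from $x$ to $0$. The ray $D_i$ has a weight $\alpha_i>0$, with $\sum_i\alpha_i=1$, and a sign $\varepsilon_i=\pm1$. Put
\[
I^\pm=\{i:\varepsilon_i=\pm1\},\qquad \alpha^\pm=\sum_{i\in I^\pm}\alpha_i,\qquad \beta=\alpha^+-\alpha^-.
\]
For $f:G\to\R$, write $f_i(r)=f(r\vec e_i)$. Let $\D$ be the space of continuous $f$ such that each $f_i$ is $C^2$ on $[0,\infty[$, with $f_i'$ and $f_i''$ bounded, and $\sum_i\alpha_if_i'(0)=0$. For $x\in D_i\setminus\{0\}$, set $\vec e(x)=\vec e_i$, $\varepsilon(x)=\varepsilon_i$, $f'(x)=f_i'(|x|)$ and $f''(x)=f_i''(|x|)$. At $x=0$, use the same formulas with $i=N$. The height of $x$ is $h(x)=\varepsilon(x)|x|$.
\end{defin}

If $I^+$ or $I^-$ is empty, the objects carrying that sign are omitted throughout. A real white noise is the family $W_{s,t}=W_t-W_s$ of increments of a Brownian motion indexed by $\R$. We write $\F^W_{s,t}$ for the $\sigma$-field generated by the increments in $[s,t]$. The definition of a flow is recalled in Section \ref{flows}.

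\begin{defin}[Equation $(E)$]
A flow of kernels $K$ on $G$ and a real white noise $W$ solve $(E)$ if, for all $s\le t$, $x\in G$ and $f\in\D$,
\[
K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}(\varepsilon f')(x)\,dW_u+\frac12\int_s^tK_{s,u}f''(x)\,du\quad\text{a.s.}
\]
As usual, the integrals presuppose that $K_{s,\cdot}(x)$ has a progressive version in a filtration for which $W_{s,\cdot}$ is a Brownian motion. The solution is a Wiener solution if every $K_{s,t}(x)$ is a function of $W$.
\end{defin}

For $s\in\R$ and $x\in G$, let $Z_{s,\cdot}(x)$ be the skew Brownian motion solving
\begin{equation}\label{skew}
Z_{s,t}(x)=h(x)+W_{s,t}+\beta L_{s,t}(x),\qquad t\ge s,
\end{equation}
where $L_{s,\cdot}(x)$ is its symmetric local time at $0$. Denote by $\tau_s(x)$ its first zero, and by $g_{s,t}(x)$ its last zero in $[s,t]$, with $g_{s,t}(x)=-\infty$ if there is none.

Let $\Delta^\pm$ be the simplex of probability vectors in $\R^N$ carried by $I^\pm$, and let $\bar v^\pm\in\Delta^\pm$ have coordinates $\alpha_i/\alpha^\pm$, $i\in I^\pm$. A pair $(m^+,m^-)$ of probability measures on $\Delta^+$ and $\Delta^-$ is \emph{admissible} if $m^\pm$ has mean $\bar v^\pm$. Write $[v,z]=\sum_iv_i\delta_{|z|\vec e_i}$ for $z\ne0$ and $[v,0]=\delta_0$, and define
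\[
K^W_{s,t}(x)=\begin{cases}
\delta_{x+\vec e(x)\varepsilon(x)W_{s,t}}&\text{if } t\le\tau_s(x),\\
[\bar v^\pm,Z_{s,t}(x)]&\text{if } t>\tau_s(x)\text{ and }\pm Z_{s,t}(x)\ge0.
\end{cases}
\]

\begin{thm}[\cite{H11}]\label{wiener}
$K^W$ is a Wiener solution of $(E)$. Any Wiener solution $K$ satisfies $K_{s,t}(x)=K^W_{s,t}(x)$ a.s., for all $s\le t$ and $x\in G$.
\end{thm}

\begin{thm}[\cite{H11}]\label{main}
(1) Assume $\alpha^+\ne\frac12$.
\begin{itemize}
\item[(a)] Every admissible pair defines a flow $K^{m^+,m^-}$ solving $(E)$. The pair $(\delta_{\bar v^+},\delta_{\bar v^-})$ gives $K^W$. The admissible pair carried by the vertices of $\Delta^+$ and $\Delta^-$ gives a coalescing flow of mappings.
\item[(b)] Every solution of $(E)$ has the law of $K^{m^+,m^-}$ for exactly one admissible pair.
\end{itemize}
(2) If $\alpha^+=\frac12$, then $K^W$ is the only solution of $(E)$.
\end{thm}

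The proof has two parts. First, we show that a flow solves $(E)$ \emph{if and only if}
\begin{equation}\tag{$\star$}
E\big[K_{s,t}(x)\,\big|\,\F^W_{s,t}\big]=K^W_{s,t}(x)\quad\text{a.s., for all } s\le t,\ x\in G.
\end{equation}
Second, we show that the flows satisfying $(\star)$ obey a marking rule. Let $V_{s,t}(x)\in\R^N$ have coordinates $K_{s,t}(x)(D_i\setminus\{0\})$. We say that $(K,W)$ is \emph{marked by} $(m^+,m^-)$ if the following two properties hold.
\begin{itemize}
\item[(M1)] For all $s\le t$ and $x$, a.s. $K_{s,t}(x)=[V_{s,t}(x),Z_{s,t}(x)]$, and $K_{s,t}(x)=K^W_{s,t}(x)$ on $\{t\le\tau_s(x)\}$.
\item[(M2)] Condition on $W$ and take finitely many triples $(s,t,x)$ with $t>\tau_s(x)$. Vectors $V_{s,t}(x)$ with the same last zero $g_{s,t}(x)$ are equal. The vectors attached to distinct last zeros are independent. The law of $V_{s,t}(x)$ is $m^\pm$ if $\pm Z_{s,t}(x)>0$.
\end{itemize}
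This rule determines the finite-dimensional distributions of $(K,W)$, and hence its law.

In \cite{H11}, existence is derived from the Burdzy--Kaspi flow \cite{BK}, a coalescence law of Burdzy and Chen \cite{BC}, a random walk approximation and the Freidlin--Sheu formula. Unicity uses Wiener chaos, an auxiliary coalescing flow from which $K$ is recovered by filtering, and a result on Brownian filtrations at last passage times. The simplest approach known to us is Hajri's later paper \cite{H15}, which is written for Tanaka's equation on the line and indicates that its arguments extend to $G$. It keeps the construction of \cite{LJR06}. For unicity, it studies martingale problems for the $n$-point motions, and recognizes skew Brownian motions in products of their signs through a random walk approximation. Our proof needs none of these tools. It works directly with $K$, and Walsh Brownian motion itself never appears. The case $\alpha^+=\frac12$ becomes a short corollary of the marking rule.

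Several ideas come from earlier work. Attaching independent marks to excursions, reading the support of $K$ from $(\star)$, and observing the weights at the hitting time of a small level are due to \cite{LJR06,H11}. Ordering the last zeros, as in Proposition \ref{law}, is from \cite{H11}. Testing a linear equation against stochastic exponentials is a known method for transport equations \cite{LR,FNO}. Lemma \ref{renewal} uses the classical first passage decomposition of a resolvent, and Lemma \ref{cond} is in the spirit of Rogers and Pitman \cite{RP}. The coalescence in Lemma \ref{coal} is a theorem of Barlow, Burdzy, Kaspi and Mandelbaum \cite{BBKM}. We include a proof in which a martingale replaces their excursion computation.

Section 2 contains the preliminaries. Existence is proved in Section 3 and unicity in Section 4.

\section{Stochastic flows and skew Brownian motion.}

\subsection{Stochastic flows.}\label{flows}

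\begin{defin}\label{defflow}
A family $(K_{s,t})_{s\le t}$ of random probability kernels on $G$ is a flow of kernels if the following holds. There are $\sigma$-fields $\F_{s,t}$, containing the null sets, increasing with $[s,t]$ and independent over intervals with disjoint interiors, such that $(x,\omega)\mapsto K_{s,t}(x,\omega)$ is $\mathcal B(G)\otimes\F_{s,t}$-measurable. Moreover, for all $x\in G$ and $f\in C_0(G)$:
\begin{itemize}
\item[(K1)] $K_{s,u}(x)=\int K_{s,t}(x,dy)K_{t,u}(y)$ a.s., for all $s<t<u$;
\item[(K2)] $K_{s,t}$ has the law of $K_{0,t-s}$;
\item[(K3)] $K_{0,t}f(y)\to K_{0,t}f(x)$ in $L^2$ as $y\to x$, for each $t\ge0$;
\item[(K4)] $K_{0,t}f(y)\to0$ in $L^2$ as $|y|\to\infty$, for each $t\ge0$, and $K_{0,t}f(x)\to f(x)$ in $L^2$ as $t\to0$.
\end{itemize}
It is a flow of mappings if all the $K_{s,t}(x)$ are Dirac masses.
\end{defin}

\begin{rem}
The $\sigma$-fields $\F_{s,t}$ express the independence of the increments in the form needed to evaluate $K_{t,u}$ at a point depending on the past. This is implicit in the Markov properties used in \cite{H11}. For a flow in the sense of \cite{LJR04} and its correction, take the $\sigma$-fields generated by $K$ and a measurable presentation of each kernel; see \cite[Section 2]{Ri}.
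\end{rem}

We put $\F_t=\bigvee_{s\le t}\F_{s,t}$. By Fubini's theorem, an almost sure statement about $K_{t,u}(y)$, valid for each fixed $y$, remains valid for $\F_t$-measurable $y$.

\subsection{Skew Brownian motion.}

By the theorem of Harrison and Shepp \cite{HS}, equation (\ref{skew}) has a pathwise unique strong solution. Its modulus is a reflected Brownian motion, and its excursions from $0$ are independently positive with probability $\alpha^+$. We use the following standard consequences.

The zero set is Lebesgue-null, a given time $t>s$ is a.s. not a zero, and $L_{s,\infty}(x)=\infty$. If $s<t$ and $g_{s,t}(x)$ is finite, then a.s. $s<g_{s,t}(x)<t$. Solutions driven by the same $W$ are jointly strong Markov, obey Brownian scaling, and stay together once they meet. In particular they remain ordered, and $Z_{s,u}(x)=Z_{t,u}(y)$ for $u\ge t$ when $h(y)=Z_{s,t}(x)$. We choose the path $Z_{s,\cdot}(x)$ on $[s,t]$ to be a Borel function of $x$ and of the increments of $W$ in $[s,t]$. (Follow $h(x)+W_{s,\cdot}$ until it vanishes, continue with the solution started from $0$, and integrate out the increments after $t$.)

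\begin{lemma}\label{coal}
Assume $\beta\neq0$. The first common zero $T(x,y)$ of $Z_{0,\cdot}(x)$ and $Z_{0,\cdot}(y)$ is a.s. finite. For all $t>0$ and $x\in G$,
\[
\lim_{y\to x}\PP\big(g_{0,t}(y)\ne g_{0,t}(x)\big)=0.
\]
\end{lemma}

\begin{proof}
By symmetry, let $\beta>0$. We first show that the solutions $X\le X'$ started from heights $0$ and $1$ have a common zero. Let $R$ be the first zero of $X'$. If $\beta=1$, then $X\geq0$ and $R$ is a common zero.

Let $\beta<1$, let $L$ be the local time of $X$, and let $S$ be the first zero of $X$ in $[R,\infty[$. Since $0\le X'-X=1-\beta L$ on $[0,R]$, we have $L_S=L_R\le1/\beta$. Put $\sigma(z)=z/\alpha^\pm$ for $\pm z\ge0$. By the It\^o--Tanaka formula,
\[
M_t:=\alpha^+\big(\sigma(X'_t)-\sigma(X_t)\big)=1+\Big(1-\frac{\alpha^+}{\alpha^-}\Big)\int_0^t1_{\{X_u<0<X'_u\}}\,dW_u .
\]
This is a nonnegative martingale with $M_S=X'_S$. The variable $M_{S\wedge1}$ has mean $1$. It is not constant, since $\PP(X_u<0)=\alpha^->0$ while $\PP(R\le u)\to0$ as $u\to0$. Jensen's inequality gives
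\[
\theta:=E\sqrt{X'_S}\le E\sqrt{M_{S\wedge1}}<1 .
\]
Repeating the construction yields zeros $S_0=0\le S_1=S\le S_2\le\cdots$ of $X$. Put $\xi_k=X'_{S_k}$. By the strong Markov property and scaling, $E\sqrt{\xi_k}=\theta^k$ and $L_{S_{k+1}}-L_{S_k}\le\xi_k/\beta$. Hence $\sum_k\xi_k<\infty$ a.s., and $L$ is bounded along $(S_k)$. As $L_\infty=\infty$, the $S_k$ have a finite limit, and both paths vanish there.

The heights $-1$ and $0$ reduce to this case, by scaling, once the lower path has reached $0$. So the first common zero $T_\pm$ for the heights $0$ and $\pm1$ is finite. At time $\rho=\tau_0(x)\wedge\tau_0(y)$, one path is at $0$ and the other is at $\pm|h(x)-h(y)|$. Thus $T(x,y)-\rho$ is conditionally distributed as $|h(x)-h(y)|^2\,T_\pm$, and is finite.

As $y\to x$, we have $\tau_0(y)\to\tau_0(x)$ a.s., and so $T(x,y)\to\tau_0(x)$ in probability. Since $\PP(\tau_0(x)=t)=0$, with probability tending to $1$ either neither path vanishes in $[0,t]$, or $T(x,y)<t$. In both cases the last zeros agree.
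\end{proof}

\subsection{The kernels $K^W$ and the identity $(\star)$.}

\begin{lemma}\label{ito}
For all $s$, $x$ and $f\in\D$, the process $K^W_{s,\cdot}(x)$ satisfies the identity in $(E)$.
\end{lemma}

\begin{proof}
Up to $\tau_s(x)$, this is It\^o's formula on a ray. Afterwards $K^W_{s,t}f(x)=\bar f(Z_{s,t}(x))$, where $\bar f(z)=\sum_i\bar v^\pm_if_i(|z|)$ for $\pm z\ge0$. Away from $0$, the functions $\bar f'$ and $\bar f''$ represent $K^W(\varepsilon f')$ and $K^Wf''$ in the same way. The It\^o--Tanaka formula therefore gives $(E)$ up to a local time term, whose coefficient is
\[
\alpha^+\bar f'(0+)-\alpha^-\bar f'(0-)=\sum_i\alpha_if_i'(0)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{shape}
Let $K$ be a flow and $W$ a white noise satisfying $(\star)$. Then (M1) holds and $\F^W_{s,t}\subset\F_{s,t}$. For each $(s,x)$, the process $K_{s,\cdot}(x)$ has a continuous adapted version $[V_{s,\cdot}(x),Z_{s,\cdot}(x)]$ in which $V_{s,\cdot}(x)$ is constant on every interval where $Z_{s,\cdot}(x)$ does not vanish.
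\end{lemma}

\begin{proof}
The support of $K^W_{s,t}(x)$ is a finite set determined by $W$. By $(\star)$, it a.s. carries $K_{s,t}(x)$. This gives (M1), and also $Z_{s,t}(x)=K_{s,t}h(x)$. Thus $W_{s,t}=\lim_{|x|\to\infty}(Z_{s,t}(x)-h(x))$ is $\F_{s,t}$-measurable.

Fix $s\le r<t$. On the event that $Z_{s,\cdot}(x)$ has no zero in $[r,t]$, (M1) shows that $K_{r,t}$ slides each atom of $K_{s,r}(x)$ along its ray. By (K1),
\begin{equation}\label{frozen}
V_{s,t}(x)=V_{s,r}(x)\quad\text{a.s. on this event.}
\end{equation}
Hence a.s. $V_{s,\cdot}(x)$ takes a single value at the rational times of each zero-free interval. Assign this value to the whole interval. The resulting process $[V_{s,\cdot}(x),Z_{s,\cdot}(x)]$ is adapted and continuous. It is a version of $K_{s,\cdot}(x)$, by (\ref{frozen}) with $r$ rational and $t$ arbitrary.
\end{proof}

We always use these versions when $(\star)$ holds. Note that $W$ is then an $(\F_t)$-Brownian motion.

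\section{Construction of the solutions of $(E)$.}

In this section $(m^+,m^-)$ is admissible. When $\beta=0$, we only consider $m^\pm=\delta_{\bar v^\pm}$.

\subsection{Construction of $K^{m^+,m^-}$.}

Let $W$ be a white noise, and let $U_k=(U_k^+,U_k^-)$, $k\ge0$, be an independent i.i.d. sequence of law $m^+\otimes m^-$. Fix $u=(u^+,u^-)$ in the support of this law. Enumerate the triples $(a_k,b_k,y_k)$ with $a_k<b_k$ rational, $y_k\in G$ and $|y_k|$ rational. Put $\gamma_k=g_{a_k,b_k}(y_k)$. If $\gamma_k$ is finite, its mark is $\Gamma_k=U_j$, where $j$ is the least index with $\gamma_j=\gamma_k$. Otherwise put $\Gamma_k=u$.

Define $K=K^{m^+,m^-}$ by $K_{s,t}(x)=K^W_{s,t}(x)$ if $t\le\tau_s(x)$, and by
\[
K_{s,t}(x)=[\Gamma_k^\pm,Z_{s,t}(x)]\qquad\text{if } t>\tau_s(x)\text{ and }\pm Z_{s,t}(x)\ge0.
\]
Here $k$ is the least index such that $[a_k,b_k]\subset[s,t]$ and $\gamma_k=g_{s,t}(x)$. If there is no such index, use $u$ in place of $\Gamma_k$. For $m^\pm=\delta_{\bar v^\pm}$ we get $K=K^W$, whatever the indices are.

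\begin{prop}\label{constr}
$K$ is a flow of kernels, and $(K,W)$ is marked by $(m^+,m^-)$.
\end{prop}

\begin{proof}
\emph{Marking.} This is clear when $\beta=0$. For $\beta\ne0$, we check that the index $k$ exists a.s. on $\{t>\tau_s(x)\}$. Fix rationals $s<a<b<t$. For fixed $y$, Lemma \ref{coal} shows that a.s. $g_{a,b}(y)=g_{a,b}(y')$ for some $y'$ with $|y'|$ rational. By independence, this also holds for an $\F^W_{s,a}$-measurable $y$ with $h(y)=Z_{s,a}(x)$. For this $y$, we have $g_{a,b}(y)=g_{s,t}(x)$ whenever $a<g_{s,t}(x)<b$. Such rationals exist a.s. on $\{t>\tau_s(x)\}$, and so $k$ exists.

Equal last zeros now receive the same $U_j$, and distinct ones receive different $U_j$, with indices depending only on $W$. The sign of $Z_{s,t}(x)$ is that of the increments of $W$ just after the last zero. This proves (M1) and (M2). The rule is invariant under time shifts, so (K2) holds.

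\emph{Independence.} Let $\F_{s,t}$ be generated by $\F^W_{s,t}$, the null sets, and the $\Gamma_k$ with $[a_k,b_k]\subset[s,t]$. Then $K_{s,t}$ is $\mathcal B(G)\otimes\F_{s,t}$-measurable. A finite $\gamma_k$ lies a.s. in $]a_k,b_k[$, so intervals with disjoint interiors use different $U_j$. Given $W$, their families of marks are therefore independent. The conditional law of each family depends only on the increments of $W$ in its own interval. Hence the corresponding $\sigma$-fields are independent.

\emph{Flow property.} Let $s<t<t'$. Every atom $y$ of $K_{s,t}(x)$ has height $Z_{s,t}(x)$, so $Z_{t,\cdot}(y)=Z_{s,\cdot}(x)$ on $[t,t']$. If this path vanishes in $[t,t']$, then $g_{t,t'}(y)=g_{s,t'}(x)$, and $K_{t,t'}(y)=K_{s,t'}(x)$ for every atom. If it does not, $K_{t,t'}$ slides each atom along its ray, while $g_{s,t'}(x)=g_{s,t}(x)$ leaves the weights unchanged. In both cases (K1) holds.

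\emph{Continuity.} Let $t>0$, $\beta\ne0$ and $y\to x$. By Lemma \ref{coal}, $g_{0,t}(y)=g_{0,t}(x)$ with probability tending to $1$. If this common value is finite, then $K_{0,t}(y)=K_{0,t}(x)$. If not, both points have been translated by the same amount along the same ray. This gives (K3). For $\beta=0$, we have $Z_{0,t}(y)=h(y)+W_{0,t}$ and $\tau_0(y)\to\tau_0(x)\neq t$ a.s., so (K3) is read from the formula for $K^W$. Finally, $K_{0,t}(x)$ is carried by the ball with centre $x$ and radius $3\sup_{0\le r\le t}|W_{0,r}|$, which gives (K4).
\end{proof}

\subsection{The equation satisfied by $K^{m^+,m^-}$.}

Since $m^\pm$ has mean $\bar v^\pm$, the marking rule implies $(\star)$. It remains to prove the following.

\begin{prop}\label{suff}
If a flow $K$ and a white noise $W$ satisfy $(\star)$, then they solve $(E)$.
\end{prop}

\begin{proof}
Take $s=0$, $x\in G$ and $f\in\D$. Let $P_t=E[K_{0,t}]=E[K^W_{0,t}]$. Lemma \ref{ito} gives $P_tf=f+\frac12\int_0^tP_uf''\,du$. Together with (K1), (K2) and the independence of the increments, this shows that
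\[
M_t=K_{0,t}f(x)-f(x)-\frac12\int_0^tK_{0,u}f''(x)\,du
\]
is a martingale. It is continuous by Lemma \ref{shape}. We must prove that the continuous martingale $A_t=M_t-\int_0^tK_{0,u}(\varepsilon f')(x)\,dW_u$ is zero.

Let $\mathcal Z$ be the zero set of $Z_{0,\cdot}(x)$. From a rational time $r\notin\mathcal Z$ until the next zero,
\[
K_{0,t}f(x)=\sum_iV^i_{0,r}(x)\,f_i\big(|Z_{0,r}(x)+W_{r,t}|\big).
\]
By It\^o's formula, $A$ is constant on this interval. Hence $d\langle A\rangle$ is carried by $\mathcal Z$, where it equals $d\langle M\rangle$ because $\mathcal Z$ is Lebesgue-null. On $\mathcal Z$, the continuous semimartingale $K_{0,\cdot}f(x)$ equals $f(0)$. Its bracket is $\langle M\rangle$, which does not charge a level set, by the occupation times formula. So $\langle A\rangle=0$.
\end{proof}

Thus $K^{m^+,m^-}$ solves $(E)$. In particular $K^W$ is a Wiener solution, for every $\beta$. If $\beta\neq0$ and $m^\pm$ is carried by the vertices of $\Delta^\pm$, all the kernels are Dirac masses. Two trajectories agree after a common zero of their heights, so this flow of mappings is coalescing by Lemma \ref{coal}. This proves Theorem \ref{main}(1)(a) and the first assertion of Theorem \ref{wiener}.

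\section{Unicity of the solutions of $(E)$.}

From now on, $(K,W)$ is an arbitrary solution of $(E)$ and $\beta$ is arbitrary.

\subsection{Unicity of the Wiener solution.}

\begin{prop}\label{nec}
$(K,W)$ satisfies $(\star)$.
\end{prop}

\begin{proof}
Take $s=0$ and fix $x$. For a deterministic step function $b$ on $[0,\infty[$ with finitely many jumps, put
\[
\mathcal E_t=\exp\Big(\int_0^tb\,dW-\frac12\int_0^tb^2\,du\Big),\qquad
\nu_t=E\big[\mathcal E_t\,\big(K_{0,t}(x)-K^W_{0,t}(x)\big)\big].
\]
The variables $\mathcal E_t$ are total in $L^2(\F^W_{0,t})$ \cite[Lemma V.3.1]{RY}. It is therefore enough to show that the signed measures $\nu_t$ vanish. By $(E)$, Lemma \ref{ito} and It\^o's product formula,
\begin{equation}\label{forward}
\nu_tf=\int_0^t\nu_u\big(\tfrac12f''+b(u)\,\varepsilon f'\big)\,du\qquad\text{for bounded } f\in\D.
\end{equation}

We argue by induction on the number of jumps of $b$. Let $a$ be the last jump, with $a=0$ if there is none, and let $c$ be the value of $b$ after $a$. We know that $\nu_t=0$ for $t\le a$.

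Let $\lambda>0$, and let $q\in\D$ have compact support. There is a bounded $f\in\D$ such that
\[
\lambda f-\tfrac12f''-c\,\varepsilon f'=q .
\]
Indeed, on $D_i$ this is an equation with constant coefficients and characteristic roots of opposite signs. Let $-\kappa_i$ be the negative root. The equation has a solution $\tilde f_i$, bounded with its first two derivatives, such that $\tilde f_i(0)=0$. Take $f_i(r)=\tilde f_i(r)+Ce^{-\kappa_ir}$, with $C=\sum_i\alpha_i\tilde f_i'(0)/\sum_i\alpha_i\kappa_i$.

For this $f$, (\ref{forward}) gives $\frac d{dt}(e^{-\lambda t}\nu_tf)=-e^{-\lambda t}\nu_tq$ for a.e. $t>a$. Hence $\int_a^\infty e^{-\lambda t}\nu_tq\,dt=0$ for all $\lambda>0$. The function $t\mapsto\nu_tq$ is continuous by (\ref{forward}), so it vanishes. As such functions $q$ are dense in $C_0(G)$, we get $\nu_t=0$.
\end{proof}

Lemma \ref{shape} now applies. In particular, the increments of $W$ outside $[s,t]$ are independent of $\F_{s,t}\supset\F^W_{s,t}$, so $E[K_{s,t}(x)\,|\,W]=K^W_{s,t}(x)$. For a Wiener solution the left side is $K_{s,t}(x)$. This completes the proof of Theorem \ref{wiener}.

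\subsection{The measures $m^+$ and $m^-$.}

We first check that the flow starts afresh at a zero. Let $Q_u$ be the law of $K_{0,u}(0)$.

\begin{lemma}\label{restart}
Let $T\ge s$ be an $(\F_t)$-stopping time with $Z_{s,T}(x)=0$ on $\{T<\infty\}$. The following holds on this event.
\begin{itemize}
\item[(i)] For any $\F_T$-measurable $u\ge0$, the conditional law of $K_{s,T+u}(x)$ given $\F_T$ is $Q_u$.
\item[(ii)] If also $T\ge s'$ and $Z_{s',T}(x')=0$, then $K_{s,t}(x)=K_{s',t}(x')$ for all $t\ge T$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity of the paths, it suffices to consider the time $T+u$ with $u$ deterministic. Let $T_n$ be the first point of $2^{-n}\Z$ after $T$, and put $\mu_n=K_{T_n,T_n+u}(0)$. Since $T_n$ takes countably many values, $\mu_n$ has conditional law $Q_u$ given $\F_{T_n}\supset\F_T$. By (K1) and (M1), for $f\in C_0(G)$,
\[
E\big[\,|K_{s,T_n+u}f(x)-\mu_nf|\;\big|\;\F_{T_n}\big]\le\sup_{|y|\le|Z_{s,T_n}(x)|}E\,|K_{0,u}f(y)-K_{0,u}f(0)| .
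\]
The right side tends to $0$ by (K3). So $\mu_n\to K_{s,T+u}(x)$ in probability, which proves (i). As $\mu_n$ does not involve $(s,x)$, it also proves (ii).
\end{proof}

\begin{lemma}\label{renewal}
Write $V_t=V_{0,t}(0)$ and $Z_t=Z_{0,t}(0)$. There is a probability measure $m^+$ on $\Delta^+$ such that
\begin{equation}\label{product}
E[F(V_t)\psi(Z_t)]=m^+(F)\,E[\psi(Z_t)]
\end{equation}
for all $t>0$ and all bounded Borel $F$ and $\psi$ with $\psi=0$ on $]-\infty,0]$. A measure $m^-$ on $\Delta^-$ has the symmetric property.
\end{lemma}

\begin{proof}
Let $\lambda>0$, and let $\psi\ge0$ be continuous and nonzero, with compact support in $]0,\infty[$. For continuous $F$, put
\[
J(F)=E\int_0^\infty e^{-\lambda t}F(V_t)\psi(Z_t)\,dt .
\]
Take $\eta>0$ below the support of $\psi$. Let $T$ be the hitting time of $\eta$ by $Z$, and let $S$ be the next zero. Before $T$, the integrand vanishes. Between $T$ and $S$, the vector $V$ is constant and $Z$ is a Brownian motion independent of $\F_T$. At $S$, Lemma \ref{restart} applies. Hence
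\[
J(F)=C\,E\big[e^{-\lambda T}F(V_T)\big]+E\big[e^{-\lambda S}\big]\,J(F),
\]
where $C$ does not depend on $F$. Comparing with $F=1$, for which $J(1)>0$, we obtain
\[
\frac{J(F)}{J(1)}=\frac{E[e^{-\lambda T}F(V_T)]}{E[e^{-\lambda T}]} .
\]
As $\eta\to0$, we have $T\to0$ a.s., and so $J(F)/J(1)=\lim_{\eta\to0}E[F(V_T)]$. This limit involves neither $\lambda$ nor $\psi$. Thus $m^+(F)=J(F)/J(1)$ defines one probability measure for all $\lambda$ and $\psi$.

The two sides of (\ref{product}) are continuous in $t$ and have the same Laplace transform, so they are equal. A monotone class argument extends the identity to Borel $F$ and $\psi$.
\end{proof}

\begin{lemma}\label{cond}
Let $s\le r<t$. On $\{g_{s,t}(x)>r,\ \pm Z_{s,t}(x)>0\}$, the conditional law of $V_{s,t}(x)$ given $\F_r\vee\sigma(W)$ is $m^\pm$.
\end{lemma}

\begin{proof}
We treat the sign $+$ and drop $s$ and $x$ from the notation. Let $F$ be bounded with $m^+(F)=0$. Take $r=t_0<t_1<\dots<t_n=t$ and $H=\xi\prod_{j=1}^n\chi_j(Z_{t_j})$. Here $\xi$ is bounded and $\F_r$-measurable, the $\chi_j$ are bounded and Borel, and $\chi_n=0$ on $]-\infty,0]$.

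Fix $1\le l\le n$, and let $T$ be the first zero of $Z$ in $[t_{l-1},\infty[$. Up to a null set, $t_{l-1}<g_t\le t_l$ means that $T<t_l$ and that $Z$ has no zero in $[t_l,t]$. In that case $V_t=V_{t_l}$. Conditioning on $\F_{t_l}$ gives
\[
E\big[HF(V_t)\,;\,t_{l-1}<g_t\le t_l\big]=E\Big[\xi\prod_{j<l}\chi_j(Z_{t_j})\,1_{\{T<t_l\}}\,F(V_{t_l})\psi(Z_{t_l})\Big]
\]
for a bounded $\psi$ vanishing on $]-\infty,0]$. Now condition on $\F_T$. By Lemma \ref{restart}(i) with $u=t_l-T$ and by (\ref{product}), the right side is zero. Summing over $l$, we get $E[HF(V_t);\,g_t>r]=0$.

By (\ref{skew}), the increments of $W$ in $[r,t]$ are functions of the path of $Z$ on $[r,t]$. So the variables $H$ generate $\F_r\vee\F^W_{r,t}$ on $\{Z_t>0\}$. The increments of $W$ after $t$ are independent of $\F_t$, and the lemma follows.
\end{proof}

\subsection{Unicity in law of $K$.}

\begin{prop}\label{law}
$(K,W)$ is marked by $(m^+,m^-)$, and this pair is admissible.
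\end{prop}

\begin{proof}
We already have (M1). Take triples $(s_j,t_j,x_j)$, $1\le j\le n$, with $s_j<t_j$, last zeros $g_j$ and weight vectors $V_j$. The $g_j$ are functions of $W$. We may thus work on an event that fixes their order, and discard those equal to $-\infty$.

Suppose $g_i=g_j$. The first common zero of $Z_{s_i,\cdot}(x_i)$ and $Z_{s_j,\cdot}(x_j)$ is a stopping time, and it is at most $g_j$. By Lemma \ref{restart}(ii), the two measure-valued processes agree after it. Their weights are constant on $]g_i,t_i]$ and $]g_j,t_j]$ respectively, so $V_i=V_j$.

We may therefore assume $g_1<\dots<g_n$. After a countable partition of the event, there is a fixed rational $r>s_n$ with $g_j<r<g_n$ for all $j<n$. For $j<n$, the vector $V_j$ then equals the $\F_r$-measurable vector $V_{s_j,t_j\wedge r}(x_j)$. By Lemma \ref{cond}, given $W$ and $V_1,\dots,V_{n-1}$, the law of $V_n$ is $m^+$ or $m^-$ according to the sign of $Z_{s_n,t_n}(x_n)$. Induction on $n$ gives (M2).

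Finally, $(\star)$ applied to $K_{0,1}(0)$ shows that $m^\pm$ has mean $\bar v^\pm$.
\end{proof}

If $\alpha^+\ne\frac12$, Propositions \ref{constr} and \ref{law} show that $K$ and $K^{m^+,m^-}$ are marked by the same pair, and so have the same law. The pair is determined by this law, since $m^\pm$ is the law of $V_{0,1}(0)$ given $V_{0,1}(0)\in\Delta^\pm$. This proves Theorem \ref{main}(1)(b).

\subsection{The case $\alpha^+=\frac12$.}

Here $Z_{0,t}(y)=h(y)+W_{0,t}$. For $y\ne0$, the paths started from $y$ and from $0$ have no common zero. By Proposition \ref{law}, $K_{0,1}(y)$ and $K_{0,1}(0)$ are then independent given $W$. Hence, for $f\in C_0(G)$,
\[
E\big[\mathrm{Var}\big(K_{0,1}f(0)\,\big|\,W\big)\big]\le E\big[\big(K_{0,1}f(y)-K_{0,1}f(0)\big)^2\big].
\]
By (K3), the right side tends to $0$ as $y\to0$. So $V_{0,1}(0)$ is a function of $W$, which forces $m^\pm=\delta_{\bar v^\pm}$. The marking rule now gives $K_{s,t}(x)=K^W_{s,t}(x)$ a.s., for all $s\le t$ and $x\in G$. This proves Theorem \ref{main}(2).

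\end{document}
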